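\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\frH{\mathfrak{H}}
\newcommand\dist{\operatorname{dist}}
\newcommand\osc{\operatorname{osc}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title{The exact range of weights in the $L_p$-theory of parabolic equations with BMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
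\maketitle

\begin{abstract}
We determine the powers of the distance to the boundary for which a non-divergence parabolic equation has a weighted $L_p$-theory compatible with the maximum principle. The domain is only required to have a thick complement. The leading coefficients are measurable in time, and their oscillation at the scale of the distance to the boundary need not be small. The powers form an open interval, whose upper end is given by the $L_{p'}$-dimension of the parabolic measure. On $C^1$ domains we find the sharp range valid for all such coefficients, and the sharp order of its dependence on the ellipticity ratio. The classical range is recovered if one-sided flatness and small oscillation hold at most scales.
\end{abstract}

\section{Introduction}

Let $\cO\subset\bR^d$ be a bounded open set, $\rho(x)=\dist(x,\partial\cO)$ and $1<p<\infty$. We consider the equation
\begin{equation}\label{eq}
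u_t=a^{ij}(t,x)u_{x^ix^j}+b^i(t,x)u_{x^i}+c(t,x)u+f \quad\text{in }(0,T)\times\cO,\qquad u(0)=u_0,
\end{equation}
with zero lateral data. The eigenvalues of $a=(a^{ij})$ lie in $[\delta,K]$, and $\rho|b|+\rho^2|c|$ is bounded and is small near $\partial\cO$. The question is for which $\theta$ there is a unique solution satisfying (when $u_0=0$)
\begin{equation}\label{est}
\int_0^T\!\!\int_\cO\big(|\rho^{-1}u|^p+|u_x|^p+|\rho u_{xx}|^p\big)\rho^{\theta-d}dxdt\le N\int_0^T\!\!\int_\cO|\rho f|^p\rho^{\theta-d}dxdt .
\end{equation}
Such weights are needed for stochastic PDEs, whose solutions have second derivatives blowing up at the boundary.

Kim and Lee \cite{KL} proved (\ref{est}) on $C^1$ domains for $d-1<\theta<d-1+p$. They assume that $a$ is VMO in $x$ in the interior. They also assume that, near $\partial\cO$, its mean oscillation is small on the balls $B_r(x)$ with $r\le\kappa_1\rho(x)$, where $\kappa_1$ and the smallness are prescribed in terms of $\theta$. We keep only a condition that gives interior estimates: small mean oscillation for $r\le\kappa\rho(x)$ with \emph{some} $\kappa>0$. Every uniformly elliptic $a$ with bounded $\rho a_x$ satisfies it. We also replace the $C^1$ condition by a measure density condition on the complement. The results are the following.

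\begin{itemize}
\item[(A)] There are two numbers $\theta_\pm$ such that unique solvability, (\ref{est}) and the maximum principle hold, uniformly in the starting time, \emph{if and only if} $\theta_-<\theta<\theta_+$. Here $\theta_+=p-2+\nu_+$, where $\nu_+$ is a uniform $L_{p'}$-dimension of the parabolic measure, and $\theta_-$ measures the boundary decay of solutions in $L_p$. The maximum principle follows from the other two properties unless $\theta_+\le\theta\le\theta_-$ (Theorem \ref{main}).

\item[(B)] On a $C^1$ domain $\theta_-=d-1$. Among $\theta>d-1$, the values that work for all our coefficients are exactly those with $\theta\le p-2$. In particular, the smallness condition of \cite{KL} can be deleted for these $\theta$ and for no others. If $\delta/K$ is small, then
\begin{equation}\label{ell}
\frac{\ell}{64}\le\inf_a\nu_+\le 12dp\,\ell,\qquad \ell:=\Big(\frac\delta K\log\frac K\delta\Big)^{1/2}
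\end{equation}
(Corollary \ref{universal}).

\item[(C)] A given $\theta\in(d-1,d-1+p)$ works if, at a large enough proportion of scales, the domain is nearly contained in a half space and $a$ is close in $L_1$ to a matrix independent of $x$. Dependence on the normal variable is also allowed (Corollary \ref{full}). This contains the main theorem of \cite{KL} and extends it to convex domains (Theorem \ref{C1}).

\item[(D)] For coefficients that are VMO in $x$, the interval $(\theta_-,\theta_+)$ contains $d-2+p$ on every domain of our class (Corollary \ref{full}).
\end{itemize}
We leave open whether, for $\theta_+\le\theta\le\theta_-$, there can be a unique solution that violates the maximum principle.

The range $(d-1,d-1+p)$ goes back to Krylov \cite{Kr99} on a half space and to Kim and Krylov \cite{KK} on $C^1$ domains. After \cite{KL}, Dong and Kim \cite{DK} obtained it on a half space for coefficients with small partial mean oscillation. Seo \cite{Se1,Se2} obtained it on convex and on vanishing exterior Reifenberg domains for $a=a(t)$. On domains admitting Hardy's inequality, $\theta$ near $d-2+p$ was treated by Kim \cite{Kim} for continuous coefficients, and Seo gave explicit ranges for the heat equation. These papers include some unbounded domains and thin complements, which we do not consider. All of them require the oscillation of the coefficients, at least along the boundary, to be small.

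Without smallness, the closest work known to us is that of Barton, Mayboroda and Pacati \cite{BMP}, who give sufficient ranges of weights for divergence form elliptic equations with rough coefficients. For non-divergence equations in smooth cylinders, Krylov \cite{Kr18} bounds solutions pointwise by weighted $L_{d+1}$-norms of $f$. Critical exponents defined through local solutions were used in wedges by Kozlov and Nazarov \cite{KN}. Shen \cite{Sh} characterized $W^1_p$-estimates for elliptic equations by a property of local solutions.

Our proof factors the solution operator, at each scale, through the supremum norm. The parabolic measure controls the passage from $f$ to the supremum, and the boundary decay controls the passage back to $L_p$. Several auxiliary ideas are borrowed. The reduction to a bound for $u$ itself is from \cite{Kr99}. The barrier in Lemma \ref{psi} is a parabolic form of Ancona's strong barrier \cite{An}; see also \cite{CDK}. The covering argument in Section \ref{bounds} is the one used for porous sets \cite{Ma,BS}. Decay of order $\rho^{1\pm\eta}$ in $C^1$ domains is well known (see \cite{AnT} for refined versions). The self-similar barriers behind (\ref{ell}) are modeled on solutions with anomalous exponents \cite{AT}.

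Section \ref{prelim} fixes the assumptions and the spaces, and Section \ref{local} collects local estimates. In Section \ref{apriori} we define the critical exponents and relate them to the a priori estimate. We bound them in Section \ref{bounds}. The solvability theorems are in Sections \ref{thick} and \ref{smooth}.

A few words on notation. For $X=(t,x)$ we put $|X|=|t|^{1/2}\vee|x|$, $\rho(X)=\rho(x)$, $C_r(X)=\{Y:|Y-X|<r\}$ and $C_r=C_r(0)$. Distances in $\bR^{d+1}$ refer to this metric. We write
$$
\Omega=\bR\times\cO,\qquad\Sigma=\bR\times\partial\cO,\qquad Pu=u_t-a^{ij}u_{x^ix^j},\qquad p'=p/(p-1).
$$
The standard grid of half-open boxes with time side $r^2$ and space sides $r$ is denoted by $\cD_r$. A dyadic number is an integer power of $2$. The constants $N$ may change from line to line.

\section{Preliminaries: assumptions and weighted Sobolev spaces}\label{prelim}

The next two assumptions are in force in the whole paper.

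\begin{assumption}\label{dom}
$\cO$ is a bounded open set, and there is $c_0>0$ such that $|B_r(z)\setminus\cO|\ge c_0|B_r(z)|$ for all $z\in\partial\cO$ and $r>0$.
\end{assumption}

For $X=(t,x)$, let $\osc_x(a,C_r(X))$ be the average of $|a(s,y)-a(s,z)|$ over $|s-t|<r^2$ and $y,z\in B_r(x)$. The constant $\varepsilon_0=\varepsilon_0(d,p,\delta,K)>0$ is fixed in the proof of Lemma \ref{interior}.

\begin{assumption}\label{coef}
The matrix $a$ is symmetric and measurable on $\Omega$, and
\begin{equation}\label{ellip}
\delta|\xi|^2\le a^{ij}\xi^i\xi^j\le K|\xi|^2,\qquad\xi\in\bR^d.
\end{equation}
There are $\kappa\in(0,1)$ and $r_0>0$ such that $\osc_x(a,C_r(X))\le\varepsilon_0$ whenever $X\in\Omega$ and $r\le\kappa\rho(X)\wedge r_0$.
\end{assumption}

Coefficients given only for $0<t<T$ can be extended by $\delta I$. In the proofs it is convenient to replace $\theta$ by
$$
\nu:=\theta-p+2,\qquad\text{and to set}\qquad \|g\|^p_{\nu,S,T}=\int_S^T\!\!\int_\cO|g|^p\rho^{\nu-d-2}dxdt .
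$$
We omit $S,T$ when the integral is over $\Omega$. Let $\frH_\nu(S,T)$ be the space with the norm
$$
\big\||u|+\rho|u_x|+\rho^2|u_{xx}|+\rho^2|u_t|\big\|_{\nu,S,T},
$$
and let $\frH_{\nu,0}(S,T)$ be the subspace where $u(S)=0$. Then $\frH_{\nu,0}(0,T)$ is the space $\frH^2_{p,\theta,0}(\cO,T)$ of \cite{KL}, and the integral on the right of (\ref{est}) is $\|\rho^2f\|^p_{\nu,0,T}$.

\begin{definition}
We call $\nu$ (or $\theta$) \emph{admissible} if, for every finite interval $(S,T)$ and every $f$ with $\|\rho^2f\|_{\nu,S,T}<\infty$, the equation $Pu=f$ has a unique solution $u\in\frH_{\nu,0}(S,T)$, and
$$
\|u\|_{\frH_\nu(S,T)}\le N\|\rho^2f\|_{\nu,S,T},
$$
where $N$ depends on the interval only through an upper bound for $T-S$. We call it \emph{positively admissible} if, in addition, $f\ge0$ implies $u\ge0$.
\end{definition}

\begin{lemma}\label{open}
(i) The restrictions of functions in $C_0^\infty((S,\infty)\times\cO)$ are dense in $\frH_{\nu,0}(S,T)$.

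(ii) The set of admissible $\nu$ is open.
\end{lemma}

\begin{proof}
Let $\tilde\rho\in C^\infty(\cO)$ be comparable to $\rho$, with $|D^k\tilde\rho|\le N_k\rho^{1-k}$ (see \cite[Ch.~VI]{St}).

(i) Multiply $u$ by $\zeta(n\tilde\rho)$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ near $\infty$. The products converge to $u$ by dominated convergence. Then extend by zero before $S$ and by reflection after $T$, shift forward in time and mollify.

(ii) Multiplication by $\tilde\rho^{\,\tau}$ maps $\frH_{\nu+\tau p,0}$ isomorphically onto $\frH_{\nu,0}$. For $|\tau|\le1$,
$$
\rho^2|\tilde\rho^{\,\tau}P(\tilde\rho^{-\tau}u)-Pu|\le N|\tau|(|u|+\rho|u_x|).
$$
Hence, if $\nu$ is admissible and $\tau$ is small, $\nu+\tau p$ has the required property uniformly on intervals of length at most $1$. Uniqueness on longer intervals follows step by step. For existence, let $u_1$ be the solution on $(S,S+1)$, and let $\chi(t)$ be a cutoff equal to $1$ for $t\le S+1/2$ and to $0$ for $t\ge S+1$. Then $f-P(\chi u_1)$ has controlled norm and vanishes for $t<S+1/2$, so we can use induction on the length.
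\end{proof}

\section{Local estimates and the parabolic measure}\label{local}

Put $q=p\vee(d+3)$. For a fixed center $X$, write
$$
\langle g\rangle_{s,r}=\Big(r^{-d-2}\int_{C_r(X)}|g|^s\Big)^{1/s},\qquad [u]_{s,r}=\big\langle|u|+r|u_x|+r^2|u_{xx}|+r^2|u_t|\big\rangle_{s,r}.
$$
Since $q>d+2$, the quantity $[u]_{q,r}$ controls $\sup|u|$, $r\sup|u_x|$ and a scaled H\"older norm of $u$ on $C_r(X)$.

\begin{lemma}\label{interior}
Let $X\in\Omega$ and $4r\le\rho(X)$.

(i) If $s\in\{p,q\}$, $u\in W^{1,2}_p(C_{2r}(X))$ and $Pu\in L_s(C_{2r}(X))$, then
$$
[u]_{s,r}\le N\big(r^2\langle Pu\rangle_{s,2r}+\langle u\rangle_{p,2r}\big).
$$

(ii) If $f\in L_p(C_{2r}(X))$, there is $w$ with $Pw=f$ in $C_{2r}(X)$ and $[w]_{p,2r}\le Nr^2\langle f\rangle_{p,2r}$.

Here $N$ depends only on $d,p,\delta,K,\kappa$ and an upper bound for $\rho(X)/r_0$.
\end{lemma}

\begin{proof}
We use the following theorem (\cite[Ch.~6]{Kr08}, \cite{DK11}). For $1<s<\infty$ there is $\varepsilon(d,s,\delta,K)>0$ with this property. Suppose that a matrix on $\bR^{d+1}$ satisfies (\ref{ellip}) and has $\osc_x\le\varepsilon$ on all cylinders of radius at most $R$. Then the Cauchy problem with zero initial data is uniquely solvable in $W^{1,2}_s((S,T)\times\bR^d)$, with a constant depending only on $d,s,\delta,K,R,T-S$.

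Fix a chain $p=s_0\le\dots\le s_n=q$ with $1/s_i-1/s_{i+1}<1/(d+2)$, and let $2\varepsilon_0$ be the least of the corresponding $\varepsilon$. Rescale so that $X=0$ and $\rho(X)=1$. Take a cutoff $\zeta\in C_0^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. The theorem applies to $\zeta a+(1-\zeta)\delta I$, and it still applies after the dilation taking $C_r$ to $C_1$. This gives (ii). The usual cutoff and interpolation argument gives (i) for $s=p$. Iterating along the chain with the Sobolev embedding gives (i) for $s=q$.
\end{proof}

Summing (i) over a Whitney covering, with $L=(\operatorname{diam}\cO)^2$, we get for $u\in W^{1,2}_{p,loc}(\Omega)$
\begin{equation}\label{reduce}
\|u\|_{\frH_\nu(S,T)}\le N\big\||u|+\rho^2|Pu|\big\|_{\nu,S-L,T+L}.
\end{equation}

From now on, solutions, subsolutions ($Pu\le0$) and supersolutions belong to $W^{1,2}_{q,loc}$. Boundary inequalities are understood in the sense of upper limits.

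\begin{lemma}\label{max}
Let $D\subset\Omega$ be open, and let $u$ be a subsolution in $D$ that is bounded above.

(i) If $T\le\infty$ and $u\le0$ on $\partial D\cap\{t<T\}$, then $u\le0$ in $D\cap\{t<T\}$.

(ii) If $X\in D$ and $u\le0$ on $\partial D\cap C_R(X)$, then
$$
u(X)\le N(\rho(X)/R)^\gamma\sup_{D\cap C_R(X)}u_+ ,
$$
where $N$ and $\gamma\in(0,1)$ depend only on $d,\delta,K,c_0$.
\end{lemma}

\begin{proof}
Put $a=\delta I$ outside $\Omega$. Let $\Phi$ be smooth, convex, nondecreasing and zero on $(-\infty,\tau]$, where $\tau>0$. Then $\Phi(u)$, extended by zero, is a subsolution across the part of $\partial D$ where $u\le0$. Such functions approximate $u_+$.

For bounded $D$, (i) is therefore the Aleksandrov--Krylov maximum principle \cite[Ch.~VII]{Li96}. In general, first subtract a small multiple of $e^{-2d\delta t/L}(L-|x|^2)$, where $L=1+\sup_\cO|x|^2$. This is a supersolution tending to infinity as $t\to-\infty$.

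For (ii) we use the Krylov--Safonov growth lemma (\cite{KS}, \cite[Ch.~VII]{Li96}). If $v\ge0$ is a subsolution in $C_{2s}(Z)$, $Z=(t,z)$, and $v$ vanishes at all times on a subset of $B_s(z)$ of measure at least $c_0|B_s|$, then
$$
\sup_{C_{s/2}(Z)}v\le(1-\eta)\sup_{C_{2s}(Z)}v,\qquad \eta=\eta(d,\delta,K,c_0)>0.
$$
Iterate this at a point $Z\in\Sigma$ nearest to $X$.
\end{proof}

\begin{lemma}\label{green}
For bounded $f$ there is a unique bounded $u=:Gf\in C(\bar\Omega)$ with $Pu=f$ in $\Omega$ and $u=0$ on $\Sigma$. For all $R>0$,
\begin{equation}\label{cont}
|u(X)|\le R^2\sup|f|+N(\rho(X)/R)^\gamma\sup|u|.
\end{equation}
The operator $G$ preserves positivity, and $Gf=0$ for $t\le S$ if $f=0$ for $t<S$.
\end{lemma}

\begin{proof}
Take mollifications $a_n$ of $a$ and smooth open sets $\cO_n\uparrow\cO$. Let $u_n$ solve the equation with coefficients $a_n$ and free term $f1_{t>-n}$ in $\bR\times\cO_n$, with $u_n=0$ on the lateral boundary and for $t\le-n$. Comparison with a quadratic polynomial gives $|u_n|\le N\sup|f|$.

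For $X=(t_0,x_0)$, apply Lemma \ref{max}(ii) to $\pm u_n-(t-t_0+R^2)\sup|f|$ in $C_R(X)$. This gives (\ref{cont}) for $u_n$. Mollification preserves the bound on $\osc_x$ away from $\Sigma$, so Lemma \ref{interior} bounds $u_n$ in $W^{1,2}_{q,loc}$. Any limit point solves the problem. The other assertions follow from Lemma \ref{max}(i).
\end{proof}

For $\phi\in C_0^\infty(\bR^{d+1})$, the function $H\phi:=\phi-G(P\phi)$ is the bounded solution of $Pu=0$ equal to $\phi$ on $\Sigma$. By the maximum principle,
$$
H\phi(X)=\int_\Sigma\phi\,d\omega^X
$$
for a positive measure $\omega^X$ of mass at most $1$, the \emph{parabolic measure}.

For a cylinder $C$, let $\cS(C)$ be the set of bounded solutions of $Pu=0$ in $C\cap\Omega$ that vanish continuously on $C\cap\Sigma$. We extend them by zero. Integrals involving $\rho$ are taken over subsets of $\Omega$.

\begin{lemma}\label{mean}
(i) There is $\Lambda=\Lambda(d,\delta,K,c_0)\ge2$ with the following property. If $Y\in\bar\Omega$, $\rho(Y)\le r$, $0\le\phi\le1$ and $\phi=1$ on $C_{\Lambda r}(Y)$, then $H\phi\ge1/2$ on $\Omega\cap C_r(Y)$.

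(ii) If $m\ge0$ and $u\in\cS(C_R(X))$, then
$$
|u(X)|\le NR^{-d-2-m}\int_{C_R(X)}|u|\rho^m .
$$
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{max}(ii) to $1-H\phi$.

For (ii), let $n=d+2+m$ and $s(Y)=R-|Y-X|$. Choose $Y$ at which $s^n|u|$ is at least half of its supremum, which we may assume positive, and put $s=s(Y)$. Then $|u|\le2^{n+1}|u(Y)|$ on $C_{s/2}(Y)$. Lemma \ref{max}(ii) forces $\rho(Y)\ge s/N$. By Lemma \ref{interior}, after increasing $N$, we have $|u|\ge|u(Y)|/2$ and $\rho\ge s/N$ on $C_{s/N}(Y)$. So the integral is at least $s^n|u(Y)|/N\ge R^n|u(X)|/(2N)$.
\end{proof}

For the rest of the paper we fix
$$
\sigma=\frac\gamma2\min(1,p-1).
$$

\begin{lemma}\label{psi}
We have $G1_{\rho\le r}\le Nr^2$, and there is $\psi\in W^{1,2}_{q,loc}(\Omega)$ with
$$
0\le\psi\le N\rho^\sigma,\qquad\rho^\sigma\le\rho^2P\psi\le2\rho^\sigma ,
$$
where $N=N(d,p,\delta,K,c_0)$. Moreover, $\rho^{1-\sigma}\psi_x$ is bounded.
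\end{lemma}

\begin{proof}
By the maximum principle, $A:=\sup G1_{\rho\le r}$ equals the supremum over $\{\rho\le r\}$. Taking $R$ to be a large multiple of $r$ in (\ref{cont}) gives $A\le Nr^2+A/2$.

Now let $u_r=G(\rho^{-2}1_{r/2<\rho\le r})$. The bound just proved and Lemma \ref{max}(ii) give $0\le u_r\le N\min(1,(\rho/r)^\gamma)$. Put $\psi=\sum r^\sigma u_r$, the sum being over dyadic $r$. Since $\sigma<\gamma$, we get $\psi\le N\rho^\sigma$. Lemma \ref{interior} justifies termwise differentiation and bounds the gradient.
\end{proof}

The next lemma replaces boundary data by a free term that vanishes to high order on $\Sigma$.

\begin{lemma}\label{W}
Let $k\ge3$, $\phi\in C_0^\infty(\bR^{d+1})$, $0\le\phi\le1$ and $r|\phi_x|+r^2|\phi_{xx}|+r^2|\phi_t|\le N_1$. Put
$$
f=r^{-k}\rho^{k-2}1_{\supp\phi}.
$$
Then there is a bounded supersolution $W\ge\phi^k$ in $\Omega$ that equals $NGf$ outside $\supp\phi$. The constant $N$ does not depend on $r$, and it depends on $\phi$ only through $N_1$.
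\end{lemma}

\begin{proof}
Let $w=\phi^k+r^{-\sigma}\phi^{k-\sigma}\psi$ and $s=\rho/r$. By Lemma \ref{psi},
$$
\rho^2Pw\ge\phi^{k-\sigma}s^\sigma-N\big(\phi^{k-2}s^2+\phi^{k-\sigma-1}s^{1+\sigma}+\phi^{k-\sigma-2}s^{2+\sigma}\big).
$$
For a small $\eta>0$ the right side is nonnegative where $s\le\eta\phi$. Elsewhere it is at least $-Ns^k1_{\supp\phi}$. So $W=w+NGf$ has the required properties.
\end{proof}

\section{Two critical exponents and the a priori estimate}\label{apriori}

\begin{definition}
Let $\nu_+$ be the supremum of those $\nu$ for which, for every $R_0<\infty$, there is $N$ such that
\begin{equation}\label{plus}
\Big(\sum_{I\in\cD_r,\ R\le\dist(X,I)\le2R}\omega^X(I)^{p'}\Big)^{p-1}\le N(r/R)^\nu
\end{equation}
for all $X\in\Omega$ and $0<r\le R\le R_0$.

Let $\nu_-$ be the infimum of those $\nu$ for which, for every $R_0<\infty$, there is $N$ such that
\begin{equation}\label{minus}
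\int_{C_R(Z)}|u|^p\rho^{\nu-d-2}\le NR^\nu\sup_{C_{2R}(Z)}|u|^p
\end{equation}
for all $Z\in\Sigma$, $R\le R_0$ and $u\in\cS(C_{2R}(Z))$.

Finally, put $\theta_\pm=p-2+\nu_\pm$.
\end{definition}

Since $p-1=1/(p'-1)$, the number $\nu_+$ is the lower $L_{p'}$-dimension of $\omega^X$ in the parabolic metric, taken uniformly in the pole and the scale. By monotonicity, (\ref{plus}) holds for all $\nu<\nu_+$ and (\ref{minus}) for all $\nu>\nu_-$.

\begin{remark}\label{cover}
It suffices to verify (\ref{minus}) for small $R$ and with $C_{R/2}(Z)$ on the left. Indeed, for a small $\eta>0$, the set $C_R(Z)\cap\{\rho<\eta R/4\}$ is covered by boundedly many cylinders $C_{\eta R/2}(Z')$ with $Z'\in\Sigma$ and $C_{2\eta R}(Z')\subset C_{2R}(Z)$. On the rest of $C_R(Z)\cap\Omega$, $\rho$ is comparable to $R$.
\end{remark}

Let $\cK(S,T)$ be the set of bounded measurable $f$ with compact support in $\Omega$ that vanish for $t\notin(S,T)$. We study the estimate
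\begin{equation}\label{G}
\|Gf\|_{\nu,S,T}\le N\|\rho^2f\|_\nu,\qquad f\in\cK(S,T),
\end{equation}
where $N$ depends on $(S,T)$ only through an upper bound for $T-S$.

\begin{theorem}\label{suff}
(i) If $\nu<\nu_+$ and $E\subset\Omega$ is compact, then $\|Gf\|_{L_p(E)}\le N\|\rho^2f\|_\nu$, with $N$ independent of $f\in\cK(S,T)$.

(ii) If $\nu_-<\nu<\nu_+$, then (\ref{G}) holds.
\end{theorem}

\begin{proof}
{\bf Step 1}. We reduce the problem to a sum over cells. A \emph{cell} is a nonempty set
$$
Q=I\cap\Omega\cap\{r/2<\rho\le r\},\qquad r=r_Q\text{ dyadic},\quad I\in\cD_{r/(64\sqrt d)}.
$$
Choose $X_Q\in Q$. Then $Q\subset C_{r/32}(X_Q)$, and the cylinders $Q^*=C_{r/8}(X_Q)$ have bounded overlap. Put
$$
A_Q^p=r^{-d-2}\int_Q|\rho^2f|^p,\qquad h_Q=G(r^{-2}1_{Q^*}).
$$
Only the finitely many cells with $A_Q\ne0$ are considered below. We have $\sum A_Q^pr_Q^\nu\le N\|\rho^2f\|_\nu^p$.

Comparison with a function of $t$ gives $0\le h_Q\le1$. Lemma \ref{mean}(i) and the maximum principle outside $\overline{Q^*}$ then give
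\begin{equation}\label{hQ}
h_Q(X)\le2\omega^X(C_{2\Lambda r}(X_Q)),\qquad X\in\Omega.
\end{equation}

By Lemma \ref{interior}(ii), solve $Pw=f1_Q$ in $C_{r/4}(X_Q)$. Let $w_Q=\zeta w$, where $\zeta\in C_0^\infty(Q^*)$ is a standard cutoff equal to $1$ on $C_{r/16}(X_Q)$. We have $Pw=0$ within distance $r/32$ of $Q^*\setminus C_{r/16}(X_Q)$. Hence $|w|+r|w_x|\le NA_Q$ on that set, and
$$
|Pw_Q-f1_Q|\le NA_Qr^{-2}1_{Q^*}.
$$
Since $w_Q=G(Pw_Q)$, we obtain
$$
|Gf|\le\sum_Q|w_Q|+NU,\qquad U:=\sum_QA_Qh_Q .
$$
By bounded overlap, $\|\sum|w_Q|\|_\nu^p\le N\sum A_Q^pr_Q^\nu$. It remains to estimate $U$.

{\bf Step 2}. Fix $\nu<\nu_1<\nu_2<\nu_+$. Let $X\in\Omega$ and $R\le R_0$, and let $\cF$ be a family of cells with $R/L\le|X-X_Q|+r_Q\le LR$. We claim that, with $N$ depending on $L$ and $R_0$,
\begin{equation}\label{key}
\Big(\sum_{Q\in\cF}A_Qh_Q(X)\Big)^p\le N\sum_{Q\in\cF}A_Q^p(r_Q/R)^{\nu_1}.
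\end{equation}
Indeed, for each dyadic $r$,
$$
\sum_{Q\in\cF,\ r_Q=r}h_Q(X)^{p'}\le N(r/R)^{\nu_2/(p-1)}.
$$
If $r/R$ is small, this follows from (\ref{hQ}) and from (\ref{plus}) applied to boundedly many annuli. Otherwise there are boundedly many terms, each at most $1$. Consequently $\sum_\cF h_Q(X)^{p'}(r_Q/R)^{-\nu_1/(p-1)}\le N$, and H\"older's inequality gives (\ref{key}).

If $X\in E$, we may take $R=1$ and all cells at once, with $L$ depending on $E,S,T,\cO$. Since $r_Q^{\nu_1}\le Nr_Q^\nu$, assertion (i) follows.

{\bf Step 3}. From now on $X\in(S,T)\times\cO$, so all scales are bounded in terms of $T-S$ and $\cO$. Let $U_0(X)$ be the part of $U(X)$ coming from the cells with $|X-X_Q|\le20\rho(X)$. For these cells
$$
\rho(X)\le|X-X_Q|+r_Q\le62\rho(X).
$$
Apply (\ref{key}) with $R=\rho(X)$ and integrate:
$$
\|U_0\|^p_{\nu,S,T}\le N\sum_QA_Q^pr_Q^{\nu_1}\int_{\bR^{d+1}}(|X-X_Q|+r_Q)^{\nu-\nu_1-d-2}dX\le N\sum_QA_Q^pr_Q^\nu .
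$$

{\bf Step 4}. For dyadic $R$, let $\cZ_R$ be a maximal $R/2$-separated subset of $\Sigma$. For $Z\in\cZ_R$ put
$$
\cF(Z,R)=\{Q:4R\le|X_Q-Z|\le11R\},\qquad U_{Z,R}=\sum_{\cF(Z,R)}A_Qh_Q .
$$
For these cells $r_Q<2|X_Q-Z|\le22R$, so $Q^*$ does not meet $C_{3R}(Z)$. Thus $U_{Z,R}\in\cS(C_{2R}(Z))$, and (\ref{key}) applies at every point of $C_{2R}(Z)\cap\Omega$. Fix $\nu_0\in(\nu_-,\nu)$. By (\ref{minus}),
\begin{equation}\label{block}
\int_{C_R(Z)}U_{Z,R}^p\,\rho^{\nu_0-d-2}\le NR^{\nu_0}\sum_{\cF(Z,R)}A_Q^p(r_Q/R)^{\nu_1}.
\end{equation}

Suppose that $|X-X_Q|>20\rho(X)$, and choose dyadic $R$ with $5R\le|X-X_Q|<10R$. Then $\rho(X)<R/2$, so $X\in C_R(Z)$ for some $Z\in\cZ_R$, and $Q\in\cF(Z,R)$. Therefore
$$
(U-U_0)^p\le\Big(\sum_{R,Z}1_{C_R(Z)}U_{Z,R}\Big)^p\le N\sum_{R,Z}1_{C_R(Z)}(R/\rho)^{\nu-\nu_0}U_{Z,R}^p .
$$
The second inequality is H\"older's: at a given point only $R>\rho$ occur, with boundedly many $Z$ for each $R$. Also, for each $R$ a cell belongs to boundedly many $\cF(Z,R)$. Hence (\ref{block}) gives
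$$
\|U-U_0\|^p_{\nu,S,T}\le N\sum_QA_Q^pr_Q^\nu\sum_{R>r_Q/22}(r_Q/R)^{\nu_1-\nu}\le N\sum_QA_Q^pr_Q^\nu ,
$$
which completes the proof of (ii).
\end{proof}

\begin{theorem}\label{nec}
If (\ref{G}) holds, then $\nu_-\le\nu\le\nu_+$.
\end{theorem}

\begin{proof}
By Lemma \ref{psi}, $G(f1_{\rho>r})\to Gf$ uniformly as $r\to0$. So (\ref{G}) extends to all bounded $f$ vanishing for $t\notin(S,T)$. Fix an integer $k\ge3$ with $kp+\nu\ge d+2$. If $f$ is as in Lemma \ref{W} and $\supp\phi\subset C_{Nr}(Z)$ for some $Z\in\Sigma$, then
\begin{equation}\label{fnorm}
\|\rho^2f\|_\nu^p\le Nr^\nu .
\end{equation}

To prove (\ref{minus}), let $u\in\cS(C_{2R}(Z))$ with $|u|\le1$. Use Lemma \ref{W} with $r=R$, taking $\phi$ supported in $C_{2R}(Z)\setminus\overline{C_R(Z)}$ and equal to $1$ on $\partial C_{3R/2}(Z)$. The maximum principle in $\Omega\cap C_{3R/2}(Z)$ gives $|u|\le W$. Thus $|u|\le NGf$ on $\Omega\cap C_R(Z)$, and (\ref{minus}) follows from (\ref{G}) and (\ref{fnorm}).

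To prove (\ref{plus}), we may assume $r\le R/2$ and keep only the boxes meeting $\Sigma$. Choose $c_I\ge0$ with $\sum c_I^p\le1$ and
$$
\sum_I c_I\omega^X(I)=\Big(\sum_I\omega^X(I)^{p'}\Big)^{1/p'}.
$$
Let $\phi_I$ be a standard cutoff equal to $1$ on $I$ and supported in the $r$-neighborhood of $I$. Let $f_I$ and $W_I$ be given by Lemma \ref{W}. Then
$$
\omega^X(I)\le H(\phi_I^k)(X)\le W_I(X)=NGf_I(X).
$$
So the left side of (\ref{plus}) is at most $Nv(X)^p$, where $v=G(\sum c_If_I)\in\cS(C_{R/2}(X))$.

On $C_{R/2}(X)$ we have $\rho\le NR$. Apply Lemma \ref{mean}(ii) with $m\ge0$ such that $mp\ge\nu-d-2$, and then H\"older's inequality, (\ref{G}) and (\ref{fnorm}). Since the supports of the $f_I$ have bounded overlap,
$$
v(X)^p\le NR^{-\nu}\int_{C_{R/2}(X)}v^p\rho^{\nu-d-2}\le N(r/R)^\nu .
$$
This is (\ref{plus}).
\end{proof}

\section{Bounds for the critical exponents}\label{bounds}

\begin{definition}
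Let $Z=(t_0,z)\in\Sigma$ and $R,\varepsilon>0$. Below, $\bar a$ denotes a measurable symmetric matrix satisfying (\ref{ellip}).

(i) The pair $(Z,R)$ is \emph{$\varepsilon$-flat} if there is a unit vector $e$ such that $(x-z)\cdot e>-\varepsilon R$ for all $x\in\cO\cap B_R(z)$.

(ii) It is \emph{$\varepsilon$-simple} if, for some $\bar a=\bar a(t)$,
\begin{equation}\label{close}
\int_{C_R(Z)\cap\Omega}|a-\bar a|\le\varepsilon R^{d+2}.
\end{equation}

(iii) It is \emph{$\varepsilon$-regular} if it is $\varepsilon$-flat with vector $e$, and (\ref{close}) holds for some $\bar a=\bar a(t,x\cdot e)$ such that $\bar ae\cdot e$ depends only on $t$ or only on $x\cdot e$.

(iv) A property of pairs \emph{has density at least} $\alpha\in[0,1]$ if there is $n_0$ such that, for all $Z\in\Sigma$ and all integers $j_0,n\ge0$, at least $\alpha n-n_0$ of the pairs $(Z,2^{-j})$, $j_0<j\le j_0+n$, have this property.
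\end{definition}

The matrices in (iii) are the model coefficients of \cite{DK}. A pair that is both $\varepsilon$-flat and $\varepsilon$-simple is $\varepsilon$-regular.

In the next two lemmas $M$ is large, and $\varepsilon$ is small depending on $M$. These thresholds and the constants $N_0,N$ otherwise depend only on $d,p,\delta,K,c_0,\kappa$. In particular, $N_0$ and $N$ do not depend on $M$ unless this is indicated.

Put $\tau=M^{-d-1}$. Fix a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,\tau]$, $0\le\Phi'\le1$ and $\Phi(w)\ge w-2\tau$. Let $\bar P$ be the operator with coefficients $\bar a$. If $Pu=0$ and $\chi$ is smooth, then convexity gives
\begin{equation}\label{kato}
\bar P\,\Phi(u-\chi)\le|\bar P\chi|+|a-\bar a|\,|u_{xx}|\,1_{u-\chi\ge\tau}.
\end{equation}
If $\bar a=\bar a(t)$, then Lemma \ref{psi} with time reversed provides $\bar\psi$ such that
\begin{equation}\label{back}
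0\le\bar\psi\le N\rho^\sigma,\qquad-\bar\psi_t-\bar a^{ij}\bar\psi_{x^ix^j}\ge\rho^{\sigma-2}.
\end{equation}
Recall that $\ell$ is defined in (\ref{ell}), and put $\delta_*=(\delta/K)^{1/2}$.

\begin{lemma}\label{out}
Let $Z\in\Sigma$, $\phi\in C_0^\infty(C_r(Z))$, $\phi\ge0$, and $m(s)=\sup_{\Omega\setminus C_s(Z)}H\phi$. If $r\le s\le r_0/M^2$, then
$$
m(Ms)\le N_0M^{-\lambda}m(s)
$$
in each of the following cases:

(a) $(Z,M^2s)$ is $\varepsilon$-flat, and $\lambda=\ell/64$;

(b) $(Z,M^2s)$ is $\varepsilon$-regular, and $\lambda=d+1$;

(c) $(Z,M^2s)$ is $\varepsilon$-simple, and $\lambda=d+\sigma$.
\end{lemma}

\begin{proof}
Normalize so that $Z=0$, $s=1$ and $m(1)=1$. Put $u=H\phi$ and $R=M^2$, and assume $\varepsilon R\le1$. By the maximum principle it suffices to estimate $u(X)$ for $|X|=M$.

The function $u$ vanishes for $t\le-1$. For $\mu>0$ and a unit vector $e'$, the function $\exp(\mu(1-x\cdot e')+K\mu^2(t+1))$ is a supersolution that is at least $1$ on $\overline{C_1}$. Hence
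\begin{equation}\label{gauss}
u(t,x)\le\exp\big(\mu(1-|x|)+K\mu^2(t+1)\big)\quad\text{on }\Omega\setminus C_1 .
\end{equation}
With $\mu=1/M$ this gives $u<\tau$ when $|x|\ge R/2$ and $t\le4M^2$. In cases (a) and (b), take $e$ as the first coordinate vector and put $y=x^1+\varepsilon R$. Then $y>0$ on $\cO\cap B_R$.

{\bf Case (a)}. For $\xi\ge0$ define
$$
F_1=e^{-(\xi^2+\xi)/8},\qquad F_2=e^{-(1+\xi/\delta_*)^2},\qquad F=F_1-F_2 .
$$
Then $F_1/2\le F\le F_1\le1$. Let $A\in[\delta_*^2,1]$ and $w=1+\xi/\delta_*$. Since $(\xi/4+1/8)^2\le\xi^2/8+1/32$ and $F_2''>0$,
$$
\tfrac12\xi F_1'+AF_1''\le-\tfrac1{16}\xi F_1,\qquad\tfrac12\xi F_2'+AF_2''\ge(3w^2+w-2)F_2\ge F_2 .
$$
If $\xi\le\ell/4$, then $F_2\ge e^{-2}\delta_*^{1/4}\ge\ell/64$. If $\xi\ge\ell/4$, then $\xi/16\ge\ell/64$. So in both cases
$$
\tfrac12\xi F'+AF''\le-\tfrac{\ell}{64}F .
$$
Taking $A=a^{11}/K$, we see that
$$
\Gamma=(t+2)^{-\ell/64}F\big(y/\sqrt{K(t+2)}\big)
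$$
is a supersolution where $y>0$ and $t>-1$. It is bounded below on $\overline{C_1}\cap\Omega$. Therefore $u\le\tau+N\Gamma$ on $(\Omega\setminus C_1)\cap\{|x|<R/2,\ -1<t<4M^2\}$.

If $|X|=M$ and $t\ge M$, this gives $u(X)\le NM^{-\ell/64}$. If $|X|=M$ and $-1<t<M$, then $|x|=M$, and (\ref{gauss}) with $\mu=M^{-1/2}$ gives $u(X)\le\tau$.

{\bf Cases (b) and (c)}. Fix $\chi\in C_0^\infty(C_3)$ with $0\le\chi\le1$ and $\chi=1$ on $C_2$. Put $v=\Phi(u-\chi)$ on $\Omega\setminus C_1$ and $v=0$ elsewhere. For $t<4M^2$, $v$ is supported in
$$
E=\{X\in\Omega\setminus C_2:\ u\ge\tau,\ t\le4M^2\}\subset C_{R/2}.
$$
Lemma \ref{max}(ii) gives $\rho\ge1/N(M)$ on $E$, and then Lemma \ref{interior} gives $\|u_{xx}\|_{L_2(E)}\le N(M)$. By (\ref{kato}) and (\ref{close}), for $t<4M^2$ and small $\varepsilon$,
\begin{equation}\label{source}
\bar Pv\le N1_{C_3\cap\Omega}+g1_E,\qquad g\ge0,\quad\int_Eg\le N(M)\varepsilon^{1/2}\le1/R .
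\end{equation}
Note that if $|X|=M$, then $u\in\cS(C_{M/2}(X))$ and $u\le v+2\tau$ on this cylinder.

In case (b), put $h=1$ if $\bar a^{11}$ depends only on $t$, and $h=\bar a^{11}(x^1)$ otherwise. Then $\int\bar a^{ij}v_{x^ix^j}\,yh^{-1}dx=0$ for almost every $t<4M^2$. Indeed, the terms with $(i,j)\ne(1,1)$ vanish on integrating in a tangential variable, and $\int v_{x^1x^1}y\,dx=0$. Multiplying (\ref{source}) by $y/h$ and integrating, we get
$$
\int v(t,x)y\,dx\le N,\qquad t<4M^2 .
$$
We have $\rho\le y$ on $\cO\cap B_{2M}$, because $x-ye\notin\cO$ there. Lemma \ref{mean}(ii) with $m=1$ now yields
$$
u(X)\le NM^{-d-3}(M^2+\tau M^{d+3})\le NM^{-d-1}.
$$

In case (c), multiply (\ref{source}) by $\bar\psi$ from (\ref{back}) and integrate by parts. This gives $\int_{t<4M^2}v\rho^{\sigma-2}\le N$. Lemma \ref{mean}(ii) with $m=0$ yields $u(X)\le NM^{-d-2}M^{2-\sigma}+N\tau\le NM^{-d-\sigma}$.
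\end{proof}

\begin{lemma}\label{in}
(i) If $(Z,R)$ is $\varepsilon$-flat and $u\in\cS(C_R(Z))$, then
$$
\sup_{C_{R/M}(Z)}|u|\le N_0M^{-1}\sup_{C_R(Z)}|u|.
$$

(ii) Let $E\subset\partial\cO$ have diameter less than $R$, and let $((0,z),R)$ be $\varepsilon$-flat for each $z\in E$. Then $E$ is a union of at most $N_0M^{d-1}$ sets of diameter less than $R/M$.

(iii) Let $(Z,2R)$ be $\varepsilon$-simple, $2R\le r_0$ and $u\in\cS(C_{2R}(Z))$. If $\{Z_i\}$ is an $R/M$-separated subset of $\Sigma\cap C_R(Z)$, then
$$
\sum_i\sup_{C_{2R/M}(Z_i)}|u|^p\le N_0M^{d-\sigma}\sup_{C_{2R}(Z)}|u|^p .
$$
\end{lemma}

\begin{proof}
We may assume $R=1$, $Z=0$, $\sup|u|=1$ and $\varepsilon\le1/M$.

(i) Let $y=x\cdot e+\varepsilon$. For large $N$, the function $|x|^2+t^2+N(y-y^2/4)$ is a nonnegative supersolution in $\Omega\cap C_1$. It is at least $1$ on $\Omega\cap\partial C_1$, so it dominates $|u|$.

(ii) Intersect a closed unit ball containing $E$ with the half spaces $\{(x-z)\cdot e_z\ge-\varepsilon\}$, $z\in E$. The result is a convex set $V\supset E$, and every point of $E$ is within $\varepsilon$ of $\partial V$. The $2/M$-neighborhood of the boundary of a convex subset of a unit ball has volume at most $N(d)/M$. A volume count gives (ii).

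(iii) Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $C_{3/2}$ and $\chi=1$ outside $C_{7/4}$. Put $v=\Phi(u-\chi)+\Phi(-u-\chi)$. As in (\ref{source}), $v$ has compact support in $C_2\cap\Omega$, and $\bar Pv\le N+g$ there, with $g\ge0$ and $\int g\le1$. Testing with $\bar\psi$ gives $\int v\rho^{\sigma-2}\le N$. On $C_{3/2}$ we have $|u|\le v+2\tau$, so Lemma \ref{mean}(ii) yields
$$
\sum_i\sup_{C_{2/M}(Z_i)}|u|\le NM^{d+2}\int_{C_{3/2}\cap\{\rho<3/M\}}|u|\le NM^{d+2}(M^{\sigma-2}+\tau)\le NM^{d+\sigma}.
$$
By Lemma \ref{max}(ii), each supremum is at most $NM^{-\gamma}$. Since $(p-1)\gamma\ge2\sigma$, (iii) follows.
\end{proof}

\begin{theorem}\label{exp}
(i) We always have $\nu_+\ge d\delta/K$.

For every $\eta>0$ there is $\varepsilon=\varepsilon(\eta,d,p,\delta,K,c_0,\kappa)>0$ for which (ii) and (iii) hold.

(ii) If the $\varepsilon$-flat pairs have density at least $\alpha$, then
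$$
\nu_-\le d+2-(p+1)\alpha+\eta,\qquad\nu_+\ge\alpha\ell/64-\eta .
$$

(iii) If the $\varepsilon$-regular pairs have density at least $\alpha$, then $\nu_+\ge(d+1)\alpha-\eta$.

(iv) There is $\varepsilon=\varepsilon(d,p,\delta,K,c_0,\kappa)>0$ such that, if all pairs $(Z,R)$ with sufficiently small $R$ are $\varepsilon$-simple, then $\nu_-\le d-\sigma/2$ and $\nu_+\ge d+\sigma/2$.
\end{theorem}

\begin{proof}
{\bf Step 1}. The measure $\omega^X$ has mass at most $1$, so the left side of (\ref{plus}) is at most $\max_I\omega^X(I)$. Hence $\nu_+\ge\lambda$ provided that, for every $R_0$,
\begin{equation}\label{point}
H\phi(X)\le N(r/|X-Z|)^\lambda
\end{equation}
whenever $Z\in\Sigma$, $r\le|X-Z|\le R_0$, $\phi\in C_0^\infty(C_r(Z))$ and $0\le\phi\le1$.

For $Z=0$, the function $\Gamma(t,x)=t^{-d\delta/(2K)}e^{-|x|^2/(4Kt)}$ is a supersolution for $t>0$. So $H\phi\le Nr^{d\delta/K}\Gamma(t+2r^2,x)$ for $t\ge-r^2$, while $H\phi=0$ for earlier times. This gives (\ref{point}) with $\lambda=d\delta/K$ and proves (i).

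{\bf Step 2}. Fix $\eta'\in(0,1)$, to be taken small. Choose $M=2^k$ so large that $2N_0\le M^{\eta'}$, and then choose $\varepsilon$ from Lemmas \ref{out} and \ref{in}.

Suppose that a property has density at least $\alpha$. Given $Z,j_0,n$, sort the indices $j\in(j_0,j_0+kn]$ modulo $k$. We find $l\in\{1,\dots,k\}$ such that, with
\begin{equation}\label{scales}
s_i=2^{-j_0-l}M^{-i},
\end{equation}
at least $\alpha n-n_0$ of the pairs $(Z,s_i)$, $0\le i<n$, have the property. We call these $i$ good.

In the setting of (\ref{point}), take the least $j_0\ge0$ with $2^{-j_0}\le|X-Z|\wedge r_0$. Take the largest $n$ with $2^{-j_0}M^{-n-2}\ge r$; if $n<1$, then (\ref{point}) is trivial. The function $m$ of Lemma \ref{out} is nonincreasing, and
$$
m(s_{i+1})\le M^{\eta'-\lambda}m(s_{i+2})\quad\text{for good } i .
$$
Since $H\phi(X)\le m(s_1)$, we get (\ref{point}) with the exponent $\alpha\lambda-\eta'$; this is trivial when $\lambda\le\eta'$. The three cases of Lemma \ref{out} give the lower bounds for $\nu_+$ in (ii), (iii) and (iv).

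{\bf Step 3}. We bound $\nu_-$ in (ii). Let $R\le1$, $Z=(t_0,z)\in\Sigma$, $u\in\cS(C_{2R}(Z))$ and $|u|\le1$. Choose $j_0$ with $R/2<2^{-j_0}\le R$.

For $X\in C_{R/2}(Z)\cap\Omega$, a nearest point $Z'\in\Sigma$ lies in $C_R(Z)$. Apply Lemma \ref{in}(i) at $Z'$ on the good scales (\ref{scales}), with the largest $n$ for which $2^{-j_0}M^{-n-1}>\rho(X)$. This gives
\begin{equation}\label{decay}
|u(X)|\le N(\rho(X)/R)^{\alpha-\eta'} .
\end{equation}

Next fix $n$. Divide $\partial\cO\cap B_R(z)$ into at most $k2^n$ classes according to the value of $l$ and the set of good indices. A subset of a class of diameter less than $s_i$ splits into at most $N_0M^d$ sets of diameter less than $s_{i+1}$ (we may assume that $N_0$ is large enough for this). If $i$ is good, Lemma \ref{in}(ii) reduces the number to $N_0M^{d-1}$. So $\partial\cO\cap B_R(z)$ is covered by $N(2N_0)^nM^{(d-\alpha)n}$ balls of radius $RM^{-n}$. It follows that
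$$
|C_{R/2}(Z)\cap\Omega\cap\{\rho\le r\}|\le NR^{d+2}(r/R)^{\alpha-\eta'},\qquad r\le R .
$$
Combine this with (\ref{decay}) and sum over dyadic layers. By Remark \ref{cover}, (\ref{minus}) holds for $\nu>d+2-(p+1)(\alpha-\eta')$.

{\bf Step 4}. We bound $\nu_-$ in (iv), taking $\eta'=\sigma/2$. Let $R$ be small, let $Z$ and $u$ be as in Step 3, and put $R_n=RM^{-n}$. Iterate Lemma \ref{in}(iii) with maximal separated sets. We obtain points $Z_i\in\Sigma$ such that the cylinders $C_{R_n}(Z_i)$ cover $\Sigma\cap C_R(Z)$ and
$$
\sum_i\sup_{C_{2R_n}(Z_i)}|u|^p\le M^{n(d-\sigma/2)} .
$$
The cylinders $C_{2R_n}(Z_i)$ cover $C_{R/2}(Z)\cap\{\rho<R_n\}$. Thus the layer $R_{n+1}\le\rho<R_n$ contributes at most $NR^\nu M^{n(d-\sigma/2-\nu)}$ to the integral of $|u|^p\rho^{\nu-d-2}$ over $C_{R/2}(Z)$. The sum over $n$ converges for $\nu>d-\sigma/2$, and Remark \ref{cover} finishes the proof.
\end{proof}

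\section{$L_p$-theory on domains with thick complement}\label{thick}

We can now state our main theorem. It uses only Assumptions \ref{dom} and \ref{coef}.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$, $\theta\in\bR$ and $\nu=\theta-p+2$.

(i) $\theta$ is positively admissible if and only if $\theta_-<\theta<\theta_+$.

(ii) If $\theta$ is admissible, and $\theta>\theta_-$ or $\theta<\theta_+$, then $\theta$ is positively admissible. In particular, if $\theta_-<\theta_+$, the set of admissible $\theta$ is exactly $(\theta_-,\theta_+)$.

(iii) Let $\theta_-<\theta<\theta_+$ and $T<\infty$. There is $\beta>0$ with the following property. Suppose that $\rho|b|+\rho^2|c|$ is bounded, and is at most $\beta$ wherever $\rho$ is sufficiently small. Let $\|\rho^2f\|_{\nu,0,T}<\infty$, and let $u_0=w(0)$ for some $w\in\frH_\nu(0,T)$. Then (\ref{eq}) has a unique solution $u\in\frH_\nu(0,T)$, and
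$$
\|u\|_{\frH_\nu(0,T)}\le N\big(\|\rho^2f\|_{\nu,0,T}+\|w\|_{\frH_\nu(0,T)}\big),
$$
where $N$ is independent of $f$ and $w$.
\end{theorem}

\begin{remark}
Part (iii) allows every initial value that a solution can have. These values form a weighted Besov space of order $2-2/p$ (see \cite{Se1}). For $p\ge2$ it contains the space $U^2_{p,\theta}(\cO)$ of \cite{KL}, which is built on Bessel potentials. For $p<2$ the Besov space is the smaller one, and it has to be used instead.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1}. Let $\nu_-<\nu<\nu_+$. By Theorem \ref{suff}(ii) and (\ref{reduce}),
$$
\|Gf\|_{\frH_\nu(S,T)}\le N\|\rho^2f\|_\nu,\qquad f\in\cK(S,T).
$$
By density, $G$ extends to a bounded solution operator that preserves positivity.

If $u\in C_0^\infty((S,\infty)\times\cO)$, then $u=G(1_{t<T}Pu)$ for $t<T$. By Lemma \ref{open}(i), the resulting a priori estimate extends to all of $\frH_{\nu,0}(S,T)$. This gives uniqueness, so $\nu$ is positively admissible.

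{\bf Step 2}. Let $\nu$ be admissible, $f\in\cK(S,T)$, and let $u\in\frH_{\nu,0}(S,T)$ solve $Pu=f$. We show that $u=Gf$ in each of three cases.

Suppose first that $\nu$ is positively admissible. We may assume $f\ge0$. Extended by zero for $t<S$, $u$ is nonnegative, and it belongs to $W^{1,2}_{q,loc}$ by Lemma \ref{interior}. Lemma \ref{max}(i) gives $0\le Gf\le u$. This holds on every longer interval too. So $Gf\in\frH_{\nu,0}(S,T)$ by (\ref{reduce}), and uniqueness gives $u=Gf$.

Suppose next that $\nu>\nu_-$. For small $R$, $Gf\in\cS(C_{2R}(Z))$ for all $Z\in\Sigma$. By (\ref{minus}) and (\ref{reduce}) we again have $Gf\in\frH_{\nu,0}(S,T)$, and so $u=Gf$.

Suppose finally that $\nu<\nu_+$. Approximate $u$ by functions $u_n$ from Lemma \ref{open}(i). For $t<T$ we have $u_n-Gf=G(1_{t<T}Pu_n-f)$. This tends to zero locally in $L_p$ by Theorem \ref{suff}(i), so $u=Gf$.

{\bf Step 3}. In any of these cases, Lemma \ref{open}(ii) shows that every $\nu'$ close to $\nu$ is admissible. One of the spaces $\frH_{\nu,0}$, $\frH_{\nu',0}$ contains the other, since $\rho$ is bounded. By uniqueness in the larger one, the solution for $\nu'$ is also $Gf$. Thus (\ref{G}) holds for $\nu'$, and Theorem \ref{nec} gives $\nu_-\le\nu'\le\nu_+$. Hence $\nu_-<\nu<\nu_+$. Together with Step 1, this proves (i) and (ii).

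{\bf Step 4}. To prove (iii), subtract $w$ and assume $u_0=0$. By the method of continuity it suffices to estimate a solution $u\in\frH_{\nu,0}(0,T)$ of $Pu=\lambda(b^iu_{x^i}+cu)+f$, uniformly in $\lambda\in[0,1]$. Put $J(t)=\|u\|^p_{\frH_\nu(0,t)}$. By (i), for some $r>0$ and all $t\le T$,
$$
J(t)\le N_1\|\rho^2f\|^p_{\nu,0,T}+N_1\beta^pJ(t)+N\int_0^t\!\!\int_{\rho>r}(|u|^p+|u_x|^p),
$$
where $N_1$ does not depend on $b,c$. Choose $\beta$ with $N_1\beta^p\le1/4$. By interior interpolation and the identity $u(s)=\int_0^su_t$, the last term is at most
$$
\frac14J(t)+N\int_0^t\!\!\int_{\rho>r/2}|u|^p\le\frac14J(t)+N\int_0^tJ(s)ds .
$$
Gronwall's inequality gives the estimate.
\end{proof}

Theorems \ref{exp} and \ref{main} immediately give the following sufficient conditions.

\begin{corollary}\label{full}
(i) Let $\theta\in(d-1,d-1+p)$. There is $\varepsilon=\varepsilon(d,p,\theta,\delta,K,c_0,\kappa)>0$ such that, if the $\varepsilon$-regular pairs have density at least $1-\varepsilon$, then $\theta_-<\theta<\theta_+$.

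(ii) Suppose that, for every $\varepsilon>0$, the $\varepsilon$-flat pairs have density at least $1-\varepsilon$. Then every $\theta$ with $d-1<\theta<p-2+\max(d\delta/K,\ell/64)$ is admissible, with no further condition on $a$.

(iii) Suppose that $a$ is uniformly continuous in $x$ (uniformly in $t$), or is the restriction of a matrix on $\bR^{d+1}$ that satisfies (\ref{ellip}) and is VMO in $x$. Then the admissible $\theta$ form the interval $(\theta_-,\theta_+)$, which contains all $\theta$ with $|\theta-(d-2+p)|<\sigma/2$.
\end{corollary}

The hypothesis on $\cO$ in (ii) holds for $C^1$ domains, for convex domains, and for the bounded vanishing exterior Reifenberg domains of \cite{Se1,Se2}. In these domains all sufficiently small scales are $\varepsilon$-flat. The corollary also allows flatness, and in (i) the smallness of the oscillation, to fail completely on a sparse set of scales depending on the point.

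\section{$L_p$-theory on $C^1$ and convex domains}\label{smooth}

\begin{theorem}\label{C1}
Let $\cO$ be a bounded $C^1$ domain or a bounded convex domain.

(i) We have $\theta_-\le d-1$, with equality for $C^1$ domains, and
$$
p-2+\max(d\delta/K,\ell/64)\le\theta_+\le d-1+p .
$$
A number $\theta>d-1$ is admissible if and only if $\theta<\theta_+$.

(ii) Let $\theta\in(d-1,d-1+p)$. There is $\varepsilon_1=\varepsilon_1(d,p,\theta,\delta,K,c_0,\kappa)\in(0,\varepsilon_0]$ with the following property. If $\osc_x(a,C_r(X))\le\varepsilon_1$ whenever $r\le\kappa\rho(X)$ and $\rho(X)$ is sufficiently small, then $\theta<\theta_+$.
\end{theorem}

\begin{remark}
The weighted oscillation used in \cite{KL} is comparable to $\osc_x$ when $r\le\rho/2$. So Theorems \ref{C1}(ii) and \ref{main}(iii) contain the main theorem of \cite{KL}, with initial data in the trace space. They also show that the constant $\kappa_1$ there may be chosen as small as we wish.
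\end{remark}

\begin{proof}[Proof of Theorem \ref{C1}]
(i) For each $\varepsilon$, all pairs with small $R$ are $\varepsilon$-flat. Theorem \ref{exp} gives $\theta_-\le d-1$ and the lower bound for $\theta_+$. The last assertion then follows from Theorem \ref{main}.

By Lemma \ref{mean}(i), there are $X$ and $R$ such that $\omega^X$ charges $\{Y:1.2R<|Y-X|<1.9R\}$. At most $Nr^{-d-1}$ boxes of $\cD_r$ meet the part of $\Sigma$ in this set. By H\"older's inequality, the left side of (\ref{plus}) is at least $r^{d+1}/N$ for small $r$. Thus $\nu_+\le d+1$.

On a $C^1$ domain, $\tilde\rho$ can be chosen so that $|\tilde\rho_x|$ is bounded below near $\partial\cO$ and $\rho|\tilde\rho_{xx}|\to0$ as $\rho\to0$ (see \cite{Li85}). So for each $\eta>0$ there is $r>0$ with $P\tilde\rho^{\,1+\eta}\le N1_{\rho\ge r}$. Hence $u=G1_{\rho\ge r}$ satisfies $u\ge\rho^{1+\eta}/N$, and $u\in\cS(C_r(Z))$ for $Z\in\Sigma$. For this $u$ the integral in (\ref{minus}) diverges when $\nu\le d+1-(1+\eta)p$. Therefore $\theta_-\ge d-1$.

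(ii) Fix $\eta\in(0,1)$. For small $R$ and $Z=(t_0,z)\in\Sigma$, there is a convex set $V\subset\cO\cap B_R(z)$ with
$$
\rho\ge\eta R\ \text{ on }V,\qquad|(\cO\cap B_R(z))\setminus V|\le N(d)\eta R^d .
$$
In the $C^1$ case take $V=\{x\in B_R(z):(x-z)\cdot e>2\eta R\}$, where $e$ is the inner normal at $z$. In the convex case take $V=\{x\in\cO\cap B_R(z):\rho>\eta R\}$.

Let $r=\kappa\eta R$, and let $\{x_j\}$ be a maximal $r/4$-separated subset of $V$. It has at most $N(d,\kappa,\eta)$ points. Since $V$ is connected, any two of them are joined by a chain of such points with steps at most $r/2$. At each time, the averages of $a$ over two consecutive balls $B_r(x_j)$ differ by at most $N(d)$ times the sum of its mean oscillations on these balls.

Let $\bar a(t)$ be the average over $B_r(x_1)$, or $\delta I$ if $V$ is empty. Summing along chains and integrating in time, we get
$$
\int_{C_R(Z)\cap\Omega}|a-\bar a|\le\big(N(d,K)\eta+N(d,\kappa,\eta)\varepsilon_1\big)R^{d+2}.
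$$
Choose $\eta$ and then $\varepsilon_1$ so small that all pairs with small $R$ are $\varepsilon$-regular, with $\varepsilon$ from Corollary \ref{full}(i). That corollary gives $\theta<\theta_+$.
\end{proof}

We now show that the lower bound for $\theta_+$ has the right order. The construction works on every domain.

\begin{theorem}\label{example}
Let $\cO$ satisfy Assumption \ref{dom}, and let $\delta/K$ be smaller than a suitable absolute constant. Then there is $a\in C^\infty(\Omega)$ satisfying (\ref{ellip}), with $\rho a_x$ bounded, such that for every $p\in(1,\infty)$
$$
\theta_+\le p-2+12dp\,\ell .
$$
\end{theorem}

\begin{proof}
{\bf Step 1}. We construct a profile in one variable. Let $L=\sqrt2\,\ell=2\delta_*(\log(1/\delta_*))^{1/2}$ and
$$
A(\xi)=c_1\int_0^{\xi/\delta_*}(e^{-y^2/4}-\delta_*)_+dy,\qquad F(\xi)=A(\xi)-1+(1-\xi)^3 ,
$$
where $c_1$ is chosen so that $A=1$ on $[L,\infty)$. For small $\delta_*$ we have $L\le1/8$ and $c_1\le1$.

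On $(0,L)$ the function $A$ is concave, so $F\ge\xi/L-3\xi\ge\xi/(2L)$ there. Thus $F\in C^{1,1}[0,1]$, $F(0)=F(1)=0$, and $0<F\le1$ on $(0,1)$.

Take a smooth $k:\bR\to[\delta_*^2,1]$ with $k=\delta_*^2$ on $(-\infty,L]$ and $k=1$ on $[2L,\infty)$. We claim that
\begin{equation}\label{sub}
kF''+\tfrac12\xi F'\ge-4LF\quad\text{a.e. on }(0,1).
\end{equation}
On $(0,L)$ we have $\delta_*^2A''+\xi A'/2=-c_1\xi/2$, so the left side is at least $-2\xi\ge-4LF$. On $(L,2L)$ it is at least $-3L(1-\xi)^2\ge-4LF$. On $(2L,1)$ it equals $6(1-\xi)-\frac32\xi(1-\xi)^2\ge0$.

{\bf Step 2}. Some open ball contained in $\cO$ touches $\partial\cO$. Choose coordinates so that the point of contact is $0$ and the center of the ball lies on the ray through $(1,\dots,1)$. Then, for small $t_0$,
$$
D=\{(t,x):0<t<t_0,\ 0<x^j<\sqrt{Kt}\ \text{ for all }j\}\subset\Omega .
$$
Take $\chi\in C_0^\infty(\bR^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]^d$. Let $a=KI$ for $t\le0$. For $t>0$, let $a$ be diagonal with
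$$
a^{jj}(t,x)=K\big[1-\chi(\xi)(1-k(\xi^j))\big],\qquad\xi=x/\sqrt{Kt}.
$$
This matrix is smooth away from the origin of $\bR^{d+1}$ and is invariant under parabolic dilations. So $|a_x|\le N/|X|\le N/\rho$. Hence Assumption \ref{coef} holds for every $p$ with a suitable $\kappa$.

By (\ref{sub}), the function
$$
v=t^{-4dL}\prod_{j=1}^dF(\xi^j)
$$
is a subsolution in $D$. It vanishes on the lateral boundary of $D$.

{\bf Step 3}. For small $r$, the section $D\cap\{t=r^2\}$ lies in $C_{N_1r}$, where $N_1=2+\sqrt{dK}$. On this section $r^{8dL}v\le1$. Take $\phi\in C_0^\infty(C_{2\Lambda N_1r})$ with $0\le\phi\le1$ and $\phi=1$ on $C_{\Lambda N_1r}$. Lemma \ref{mean}(i) and the maximum principle give $r^{8dL}v\le2H\phi$ in $D\cap\{t>r^2\}$.

Fix $X\in D$. It follows that, for all small $r$, some $I\in\cD_r$ meeting $C_{2\Lambda N_1r}$ has $\omega^X(I)\ge r^{8dL}/N$. With $R=2|X|/3$, the left side of (\ref{plus}) is then at least $\omega^X(I)^p\ge r^{8dpL}/N$. Therefore $\nu_+\le8dpL\le12dp\,\ell$.
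\end{proof}

Since $\ell\to0$ as $\delta/K\to0$, the last two theorems settle what happens when the smallness condition of \cite{KL} is dropped.

\begin{corollary}\label{universal}
Let $\cO$ be a bounded $C^1$ domain or a bounded convex domain, and let $\theta>d-1$. Then $\theta$ is admissible for all $\delta,K$ and all $a$ satisfying Assumption \ref{coef} if and only if
$$
\theta\le p-2 .
$$
For fixed $\delta,K$ with $\delta/K$ small, the infimum of $\nu_+$ over these coefficients satisfies (\ref{ell}).
\end{corollary}

In particular, if $p\le d+1$, then every $\theta\in(d-1,d-1+p)$ fails for some $a\in C^\infty(\Omega)$ with bounded $\rho a_x$.

\begin{remark}
Part of the classical range is lost even for coefficients independent of $t$. Let $d\ge2$, $\theta>\max(d-1,p)$ and $\cO\cap B_1=B_1\cap\{x^1>0\}$. Take the Gilbarg--Serrin matrix \cite{GS}
$$
a^{ij}=\mu\delta^{ij}+(1-\mu)\frac{x^ix^j}{|x|^2},\qquad\mu=\frac{\theta-p}{p(d-1)} .
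$$
Then $v=x^1|x|^{-\theta/p}$ satisfies $a^{ij}v_{x^ix^j}=0$. Let $\zeta\in C_0^\infty(B_{1/2})$ equal $1$ near $0$, and put $u_n=t\zeta(x)(1-\zeta(nx))v(x)$. By homogeneity, $\|u_n\|^p_{\nu,0,T}$ grows like $\log n$, while $\|\rho^2Pu_n\|_{\nu,0,T}$ stays bounded. So (\ref{est}) fails.
\end{remark}

\end{document}
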